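\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{oproblem}{Open Problem}

\title{Clique-width of Graph Classes Defined by\\ a Fixed Number of Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Dabrowski and Paulusma showed that only finitely many cases stand in the way of classifying the classes of $(H_1,H_2)$-free graphs of bounded clique-width. Five of these cases are still open. We prove finiteness theorems for every fixed number~$p$ of forbidden induced subgraphs.
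\begin{enumerate}[(i)]
\item Finitely many constructions certify unbounded clique-width for all monadically independent classes defined by~$p$ forbidden induced subgraphs. A polynomial-time algorithm distinguishes these classes from those of bounded clique-width.
\item Boundedness of clique-width is determined by one well-quasi-ordered class and one finite list, and is decidable in polynomial time. The only exceptions arise when a proper subset of the forbidden graphs defines a class that has unbounded clique-width, is monadically dependent and admits no periodic wall pattern.
\item For $p=3$ this covers every triple that contains none of the five open pairs. It also covers all classes of $(H_1,H_2)$-free bipartite graphs.
\end{enumerate}
The proofs show that the finite lists exist but do not compute them.
\end{abstract}

\section{Introduction}\label{s-intro}

A graph is \emph{$\cH$-free} if none of its induced subgraphs is isomorphic to a member of the set~$\cH$. We are interested in the finite sets~$\cH$ for which the $\cH$-free graphs have bounded clique-width. When $\cH=\{H\}$, this happens exactly when~$H$ is an induced subgraph of~$P_4$. When $|\cH|=2$, Dabrowski and Paulusma~\cite{DP16} proved that the number of open cases is finite, and later work brought it down from thirteen to five~\cite{BBDJPP21}. For three or more graphs, the survey~\cite{DJP19} records only partial results. We consider the following question.

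\smallskip
\noindent
\emph{Is there a finite classification for every fixed number of forbidden induced subgraphs?}

\smallskip
\noindent
One cannot simply list the minimal sets that give unbounded clique-width. For every $r\geq5$, the $(K_3,K_{1,4},C_r)$-free graphs have unbounded clique-width, but deleting a vertex from any of the three forbidden graphs makes the clique-width bounded. We show that, apart from exceptions described below, a finite list does exist once the forbidden graphs outside a fixed well-quasi-ordered class are discarded.

\medskip
\noindent
{\bf Algorithmic Motivation.}
Bounded clique-width gives polynomial-time algorithms for all MSO$_1$ problems~\cite{CMR00,OS06} and for {\sc Colouring}~\cite{KR03}. Whether a class has this property is usually settled by an argument tailored to that class. A finite classification replaces these arguments by a single test on the forbidden graphs.

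\medskip
\noindent
{\bf Our Results.}
We work inside an arbitrary hereditary class~$\cB$; the main case is the class of all graphs. Let $\cB(\cH)$ be the class of $\cH$-free graphs in~$\cB$. We call~$\cH$ \emph{bounded} or \emph{unbounded} according to the clique-width of $\cB(\cH)$.

A hereditary class~$\cL$ is a \emph{limit class} if every finite set of graphs disjoint from~$\cL$ is unbounded. A class is \emph{monadically independent} if some first-order transduction maps it onto the class of all graphs, and \emph{monadically dependent} otherwise. Bipartite graphs, split graphs and permutation graphs are all monadically independent. We only use the combinatorial description of this notion in Lemma~\ref{l-dmt}.

\begin{theorem}\label{t-list}
For every hereditary class~$\cB$ and every $p\geq1$ the following hold.
\begin{enumerate}[(i)]
\item There are finitely many limit classes such that, whenever $|\cH|\leq p$ and $\cB(\cH)$ is monadically independent, $\cH$ is disjoint from one of them.
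\item There is a polynomial-time algorithm that, given~$\cH$ with $|\cH|\leq p$, accepts if $\cB(\cH)$ is monadically independent and rejects if~$\cH$ is bounded.
\end{enumerate}
\end{theorem}

Call a hereditary class \emph{tame} if it is well-quasi-ordered by the induced subgraph relation and can be recognized in polynomial time. Call~$\cH$ \emph{exceptional} if $\cB(\cH)$ has unbounded clique-width, is monadically dependent and admits no \emph{wall pattern}. Wall patterns, defined in Section~\ref{s-limit}, are periodically coloured subdivided walls in which the adjacency between certain colours is complemented.

\begin{theorem}\label{t-main}
For every hereditary class~$\cB$ and every $p\geq1$ there are a tame class~$\cW$ and finitely many finite sets of graphs $\cF_1,\ldots,\cF_q$ with the following property. Let $|\cH|\leq p$ and suppose that no proper subset of~$\cH$ is exceptional. Then~$\cH$ is unbounded if and only if, for some~$j$, every graph in $\cH\cap\cW$ has an induced subgraph in~$\cF_j$. In particular, boundedness of such sets is decidable in polynomial time.
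\end{theorem}

The hypothesis cannot be dropped for all~$p$ (see Section~\ref{s-con}). For small~$p$ we can verify it almost completely. The \emph{open pairs} are
\begin{gather*}
\{K_3,P_1+S_{1,1,3}\},\quad \{K_3,S_{1,2,3}\},\quad \{\text{gem},P_2+P_3\},\\
\{\text{diamond},P_1+P_2+P_3\},\quad \{\text{diamond},P_1+P_5\},
\end{gather*}
together with the pairs obtained from these by replacing~$K_3$ by the paw, by complementing both graphs, or both.

\begin{theorem}\label{t-three}
Boundedness of clique-width has a classification as in Theorem~\ref{t-main}, and is decidable in polynomial time, for the following classes:
\begin{enumerate}[(i)]
\item $(H_1,H_2,H_3)$-free graphs, where no two of the~$H_i$ form an open pair;
\item $(H_1,H_2)$-free bipartite graphs, for all $H_1,H_2$;
\item $H$-free graphs in any fixed monadically independent hereditary class.
\end{enumerate}
If the open pairs are bounded, then (i) holds for all triples.
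\end{theorem}

These theorems fall short of an explicit classification. The finite lists come from well-quasi-ordering arguments, so we obtain the existence of the algorithms without being able to write down their tables. We also leave the five open pairs unresolved.

\medskip
\noindent
{\bf Related Work.}
Earlier classifications with more than two forbidden graphs restrict their form, for instance to four-vertex graphs~\cite{BELL06} or to sets closed under complementation~\cite{BDJLPZ20}. Forbidding several graphs in bipartite graphs was proposed as a research direction in~\cite{DP16b}. For tree-width, Lozin and Razgon~\cite{LR22} gave an explicit answer for all finite sets.

Limit classes go back to Alekseev~\cite{Al03}. The induction in Section~\ref{s-finite} is adapted from Cherlin and Latka~\cite{CL00}, who showed that finitely many antichains witness every failure of well-quasi-ordering in classes with~$p$ constraints. Their argument needs the constraints that destroy one witness to be well-quasi-ordered, which is false for clique-width. We therefore use many witnesses at once, chosen so that the graphs destroying \emph{two} of them are well-quasi-ordered. We find these witnesses inside the patterns of Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT24}. The construction borrows from cyclic grid classes of permutations~\cite{MV03} and from letter graphs~\cite{Pe02}.

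\section{Preliminaries}\label{s-prelim}

We write $H\ssi G$ if~$H$ is isomorphic to an induced subgraph of~$G$, and $G+H$ for the disjoint union. The \emph{paw}, \emph{diamond} and \emph{gem} are the complements of $P_1+P_3$, $2P_1+P_2$ and $P_1+P_4$. The subdivided claw with legs of lengths $h,i,j$ is~$S_{h,i,j}$. The class~$\cS$ consists of the graphs whose components are paths or subdivided claws. A \emph{wall} is, as usual, a rectangular piece of the hexagonal grid. Walls are bipartite and subcubic, and they have unbounded tree-width.

Let~$F$ be a set of unordered pairs of colours, where a pair may repeat a colour. The \emph{$F$-flip} of a vertex-coloured graph is obtained by reversing the adjacency of every two vertices whose colours form a pair in~$F$. The set of colours is always finite and fixed.

\begin{enumerate}[{Fact} 1.]
\item Taking $F$-flips preserves boundedness and unboundedness of clique-width~\cite{KLM09}.
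\item A class of bounded maximum degree has bounded clique-width if and only if it has bounded tree-width~\cite{GW00}.
\item Graphs defined by fixed first-order formulas in vertex-coloured graphs of bounded clique-width have bounded clique-width~\cite{CE12}.
\item An MSO$_1$-definable class of bounded clique-width can be recognized in polynomial time~\cite{CMR00,OS06}.
\end{enumerate}

Every subset of a well-quasi-order has finitely many minimal elements, up to equivalence. Finite products of well-quasi-orders are well-quasi-orders. By Higman's Lemma~\cite{Hi52}, so are finite sequences over a well-quasi-order. A finite union of tame classes is tame.

For sets of graphs, write $\cF\preceq\cH$ if every graph in~$\cH$ has an induced subgraph in~$\cF$. In this case $\cB(\cF)\subseteq\cB(\cH)$, and every hereditary class disjoint from~$\cF$ is disjoint from~$\cH$. For a fixed finite~$\cF$, the relation can be tested in polynomial time.

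\begin{lemma}\label{l-basis}
Let~$\cW$ be tame and let~$\mathbf{A}$ be a collection of subsets of~$\cW$ of size at most~$p$. There are $\cF_1,\ldots,\cF_q\in\mathbf{A}$ such that every $\cH\in\mathbf{A}$ satisfies $\cF_j\preceq\cH$ for some~$j$.
\end{lemma}

\begin{proof}
Write the non-empty members of~$\mathbf{A}$ as $p$-tuples, repeating entries if necessary. Take those that are minimal in the product order on~$\cW^p$, and add~$\emptyset$ if it belongs to~$\mathbf{A}$.\qed
\end{proof}

Fix finitely many disjoint graphs, called \emph{letters}, and a set~$E$ of ordered pairs of their vertices. A word over the letters defines a graph as follows. Take one copy of the letter in each position, and join a copy of~$u$ to a copy of~$v$ in a later position exactly when $(u,v)\in E$. The induced subgraphs of these graphs form a \emph{word class}. The next lemma is a routine variant of a result of Petkov\v{s}ek~\cite{Pe02}.

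\begin{lemma}\label{l-word}
Every word class is tame.
\end{lemma}

\begin{proof}
A member with some vertices marked is described by a word over the finite alphabet of marked induced subgraphs of letters. By Higman's Lemma, the marked members are well-quasi-ordered. A minimal non-member consists of a member and one more vertex, whose neighbours we mark. The minimal non-members are therefore well-quasi-ordered. They also form an antichain, so there are finitely many of them, and this gives a polynomial-time test.\qed
\end{proof}

Let $r\geq1$. An \emph{$r$-crossing of order~$n$} has \emph{roots} $a_1,\ldots,a_n,b_1,\ldots,b_n$ and, for every \emph{cell} $(i,j)\in\{1,\ldots,n\}^2$, a path on~$r$ further vertices. We call~$i$ the \emph{row} and~$j$ the \emph{column} of the cell. The roots~$a_h$ form layer~$0$, the $l$th vertices of the paths form layer~$l$, and the roots~$b_h$ form layer~$r+1$. The remaining edges are of one of three kinds.
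\begin{itemize}
\item In a \emph{star} crossing, the first vertex of the path of $(i,j)$ is adjacent to~$a_i$ and its last vertex is adjacent to~$b_j$.
\item A \emph{clique} crossing is a star crossing in which the neighbourhood of every root has been made a clique.
\item In a \emph{half-graph} crossing, the first vertex of the path of $(i,j)$ is adjacent to all~$a_h$ with $h\leq i$, and its last vertex is adjacent to all~$b_h$ with $h\leq j$.
\end{itemize}
Flips of crossings use the layers as colours. Two cells $(i,j)$ and $(i',j')$ are \emph{discordant} if $(i-i')(j-j')<0$. The \emph{comparability grid} of order~$n$ has the cells as its vertices, two cells being adjacent unless they are discordant.

\begin{lemma}[\cite{DMT24}]\label{l-dmt}
A hereditary class is monadically independent if and only if it contains all comparability grids or, for some~$r$, some~$F$ and one of the three kinds, it contains the $F$-flips of the $r$-crossings of that kind of every order.
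\end{lemma}

In the formulation of~\cite{DMT24}, the kind and the flip may depend on the order. For each~$r$ there are finitely many choices, and each crossing contains those of smaller order, so one choice serves for all orders.

\section{Limit Classes with Tame Intersections}\label{s-limit}

Fix a hereditary class~$\cB$. Note that every hereditary subclass of~$\cB$ of unbounded clique-width is a limit class.

A finite set~$\cH$ is \emph{rich} if, for every~$m$, there are limit classes $\cL_1,\ldots,\cL_m$ disjoint from~$\cH$ and a tame class containing $\cL_i\cap\cL_j$ for all $i\neq j$. The classes~$\cL_i$ need not be distinct. Every subset of a rich set is rich. The aim of this section is the following result.

\begin{theorem}\label{t-rich}
If $\cB(\cH)$ is monadically independent or admits a wall pattern, then~$\cH$ is rich.
\end{theorem}

\noindent
{\bf Walls.}
For every wall, fix a bipartition into black and white vertices and a partition of its edges into matchings $M_1,M_2,M_3$. A \emph{wall pattern} consists of words $u_i,v_i$ ($i=1,2,3$) over a set of colours, with each~$u_i$ non-empty, a set~$F$ of pairs of colours, and a choice between \emph{vertex joints} and \emph{clique joints}.

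Given a wall~$W$ and $t\geq1$, we define a coloured graph~$W(t)$. Replace each edge in~$M_i$ by a new path whose colours, read from the black end, spell $(u_iv_i)^tu_i$. At each vertex of~$W$, consider the ends of the paths that meet there. For vertex joints, join these ends to a new vertex of colour~$0$. For clique joints, make them pairwise adjacent. A class \emph{admits} the pattern if, for infinitely many~$t$, it contains the $F$-flip of~$W(t)$ for every wall~$W$.

\begin{lemma}\label{l-wall}
If $\cB(\cH)$ admits a wall pattern, then~$\cH$ is rich.
\end{lemma}

\begin{proof}
Let~$\Sigma$ be the infinite coloured graph consisting of one joint and three rays, coloured $u_iv_iu_iv_i\cdots$ for $i=1,2,3$. Define~$\Sigma'$ in the same way from the reversed words. Let~$\cT$ be the class of $F$-flips of finite coloured graphs whose components are coloured induced subgraphs of~$\Sigma$ or~$\Sigma'$.

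We first show that~$\cT$ is tame. A component inside a single ray is determined by that ray, its starting position modulo the period, and its length. Any other component consists of three initial segments of the rays, possibly empty, and the joint vertex if there is one. So components come in finitely many sorts, each described by at most three lengths, and increasing the lengths gives a larger component. By Higman's Lemma, $\cT$ is well-quasi-ordered. It has bounded clique-width by Facts~1 and~2. It is MSO$_1$-definable: guess the colour of each vertex, its ray and its position modulo three times the period, undo the flip, and check the shape of each component. Hence Fact~4 applies.

Now put $\cL=\cT\cap\cB(\cH)$, which is disjoint from~$\cH$. Let~$\cH'$ be a finite set disjoint from~$\cL$. Choose~$t$, at least the order of every graph in~$\cH'$, such that $\cB(\cH)$ contains the flips of all the graphs~$W(t)$. The paths of~$W(t)$ have more than~$t$ vertices. So every connected induced subgraph of~$W(t)$ on at most~$t$ vertices occurs in~$\Sigma$ or~$\Sigma'$. It follows that every induced subgraph of the flip of~$W(t)$ on at most~$t$ vertices lies in~$\cL$, and this flip is $\cH'$-free. Since~$W(t)$ is subcubic and has~$W$ as a minor, $\cH'$ is unbounded by Facts~1 and~2.

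Thus~$\cL$ is a limit class inside a tame class, and we take $\cL_1=\cdots=\cL_m=\cL$.\qed
\end{proof}

\noindent
{\bf Half-graph crossings.}
Suppose that a hereditary class contains the $F$-flips of all half-graph $r$-crossings. We may assume that~$F$ contains neither $\{0,1\}$ nor $\{r,r+1\}$. Indeed, up to the loss of one row and one root, flipping layers~$0$ and~$1$ has the same effect as reversing the order of the rows and of the roots~$a_h$. The same applies to the columns.

For a set~$X$ of cells, let~$G(X)$ be the subgraph of the flipped crossing induced by all the roots and the paths of the cells in~$X$. Let~$D_n$ be the graph $G(\{(t,n+1-t):1\leq t\leq n\})$ in the crossing of order~$n$. Thus~$D_n$ has paths $Q_1,\ldots,Q_n$ and roots $\alpha_h=a_h$ and $\beta_h=b_{n+1-h}$. The first vertex of~$Q_t$ is adjacent to~$\alpha_h$ exactly when $h\leq t$, and its last vertex is adjacent to~$\beta_h$ exactly when $h\geq t$.

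\begin{lemma}\label{l-rigid}
Let $s\geq3$ and $n=s(r+2)^{r+2}$. If $D_n\ssi G(X)$, then~$X$ contains~$s$ pairwise discordant cells.
\end{lemma}

\begin{proof}
Fix an embedding. By the pigeonhole principle, we can keep $\alpha_t,Q_t,\beta_t$ for~$s$ indices~$t$ in such a way that what remains of each layer of~$D_n$ is mapped into a single layer of~$G(X)$.

Consider two disjoint sets, each contained in a layer of~$G(X)$. The edges between them have one of the following forms:
\begin{enumerate}[(a)]
\item a matching or the bipartite complement of a matching, if the layers are consecutive among $1,\ldots,r$;
\item a bipartite graph with nested neighbourhoods, if the layers are $0,1$ or $r,r+1$;
\item a complete or empty bipartite graph, in all other cases.
\end{enumerate}
Consecutive vertices of the~$s$ retained paths form a perfect matching or its bipartite complement. As $s\geq3$, this can only be mapped to~(a), with the matched pairs going to consecutive vertices of paths of~$G(X)$. So each retained~$Q_t$ is mapped onto the whole path of a cell~$c_t$, either all forwards or all backwards. This also holds for $r=1$ once we know that the vertices~$Q_t$ are mapped to layer~$1$.

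The bipartite graph between the roots~$\alpha_t$ and the first vertices has a vertex with two neighbours and a vertex with two non-neighbours. It can therefore only be mapped to~(b). The same is true for the roots~$\beta_t$ and the last vertices. If $r\geq2$, it follows that the~$\alpha_t$ go to one root layer and the~$\beta_t$ go to the other.

Let $r=1$. The vertices~$Q_t$ have pairwise incomparable neighbourhoods among the retained roots. If they were mapped to a root layer, all retained roots would go to layer~$1$ and these neighbourhoods would be nested. So the~$Q_t$ go to layer~$1$. For the same reason, the~$\alpha_t$ and the~$\beta_t$ go to different root layers.

As~$t$ increases, the neighbourhood of~$Q_t$ strictly grows among the~$\alpha_h$ and strictly shrinks among the~$\beta_h$, measured at the relevant end of~$Q_t$. Hence one coordinate of~$c_t$ strictly increases while the other strictly decreases.\qed
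\end{proof}

We now define sets of cells~$X_{\ell,k}$ for $\ell,k\geq2$. Divide $\ell k^2$ rows into intervals $R_1<\cdots<R_\ell$ and divide $\ell k^2$ columns into intervals $C_\ell<\cdots<C_1$, all of length~$k^2$. Call these intervals \emph{blocks}, and give the members of each block \emph{positions} $1,\ldots,k^2$ in increasing order. Arrange the blocks in the cycle
\[
R_1,\ C_1,\ R_2,\ C_2,\ \ldots,\ R_\ell,\ C_\ell.
\]
Every two consecutive blocks are joined by a \emph{segment}. The segment joining~$C_\ell$ to~$R_1$ consists of the cells with column position~$x$ and row position $x+k$, for $1\leq x\leq k^2-k$. Every other segment consists of the cells whose row and column have equal positions in its two blocks. Let~$X_{\ell,k}$ be the union of the~$2\ell$ segments. No two cells of one segment are discordant, so $X_{\ell,k}$ has no $2\ell+1$ pairwise discordant cells.

\begin{lemma}\label{l-half}
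If $\cB(\cH)$ contains the $F$-flips of all half-graph $r$-crossings, then~$\cH$ is rich.
\end{lemma}

\begin{proof}
Let~$\cZ_\ell$ be the class of induced subgraphs of the graphs $G(X_{\ell,k})$, $k\geq2$. Then $\cZ_\ell\subseteq\cB(\cH)$.

\medskip
\noindent
{\bf Claim 1.} \emph{Each class~$\cZ_\ell$ has unbounded clique-width.}

\smallskip
\noindent
Colour the vertices by their layers and segments. First-order formulas can undo the flip and recover the paths. They can compare the rows or columns of two cells by comparing neighbourhoods in the root layers. Let~$d_x$ be the cell at position~$x$ in the segment joining~$R_1$ and~$C_1$. Then~$d_{x+1}$ is definable from~$d_x$, as it lies in the next row. The cell~$d_{x+k}$ is also definable: go once around the cycle, moving alternately within a column and within a row. So we can define the graph on $d_1,\ldots,d_{k^2}$ with edges $d_xd_{x+1}$ and $d_xd_{x+k}$. It has maximum degree at most~$4$ and contains the $k\times k$ grid. Claim~1 follows from Facts~2 and~3.

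\medskip
\noindent
{\bf Claim 2.} \emph{If $\ell\geq2n+1$, then the $D_n$-free graphs in~$\cZ_\ell$ lie in a word class.}

\smallskip
\noindent
Let~$H$ be a $D_n$-free induced subgraph of $G(X_{\ell,k})$. We regard~$a_h$ as belonging to row~$h$ and~$b_h$ as belonging to column~$h$. Suppose that~$H$ contains a root from every block and, for every~$i$, a whole path from the segment joining~$R_i$ and~$C_i$. For $t=1,\ldots,n$, take such a path for $i=2t$, a root from~$R_{2t-1}$ and a root from~$C_{2t+1}$. These vertices induce~$D_n$, a contradiction. Hence the cycle has a \emph{break}. This is either a block with no root in~$H$, or a segment joining some~$R_i$ and~$C_i$ with no whole path in~$H$.

Fix one break and traverse the cycle starting at~$R_1$. A row or column at position~$x$ gets \emph{height}~$x$ if its block comes before the break, and height $x+k$ if its block comes after it. Each root of~$H$ takes the height of its row or column. We give heights to the other vertices of~$H$ as follows.
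\begin{itemize}
\item For a cell of the broken segment, consider the maximal subpaths of its path that lie in~$H$. The one containing the first vertex, if any, takes the height of the row. The others take the height of the column.
\item If a cell has its row or its column in the broken block, its vertices take the height of the other coordinate.
\item For every other cell, including those of the segment joining~$C_\ell$ to~$R_1$, the row and the column have the same height. Its vertices take this height.
\end{itemize}

Let the \emph{sort} of a vertex be its layer together with its block, for a root, or its segment, for a path vertex. At most two vertices of each sort have any given height. Consider two vertices of~$H$ with different heights. If both are roots or both are path vertices, they were non-adjacent before the flip, so their sorts determine their adjacency. For a root and a path vertex the sorts again determine the adjacency, unless the vertex is the end of the path facing that root and its cell uses the block of the root. In that case the adjacency is decided by comparing positions in this block. The block is not the broken one, so this is the same as comparing heights.

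Thus adjacency across heights depends only on the two sorts and on which vertex is higher, by a rule independent of~$k$ and~$H$. Take as letters all graphs with at most two vertices of each sort. Listing the heights in increasing order expresses~$H$ as a word. This proves Claim~2.

\medskip
\noindent
Put $n(\ell)=(2\ell+1)(r+2)^{r+2}$. By Lemma~\ref{l-rigid}, every graph in~$\cZ_\ell$ is $D_{n(\ell)}$-free. Let $\ell_1=2$ and $\ell_{j+1}=2n(\ell_j)+1$. The classes $\cZ_{\ell_1},\ldots,\cZ_{\ell_m}$ are limit classes by Claim~1. By Claim~2 and Lemma~\ref{l-word}, their pairwise intersections lie in a tame class.\qed
\end{proof}

\begin{lemma}\label{l-comp}
If $\cB(\cH)$ contains all comparability grids, then~$\cH$ is rich.
\end{lemma}

\begin{proof}
This time let~$\cZ_\ell$ consist of the subgraphs of comparability grids induced by subsets of the sets~$X_{\ell,k}$. Each segment is a clique. Two segments with no common block have all or none of the possible edges between them. If two segments share a block, then, after naming them suitably, a cell of the first is adjacent to a cell of the second exactly when its position in that block is at most the position of the second cell.

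With the segments coloured, we can define the order on each segment by inclusion of neighbourhoods in a consecutive segment with~$k^2$ cells. Cells of consecutive segments with equal positions in their common block are then identified as extreme neighbours. So the argument for Claim~1 shows that~$\cZ_\ell$ has unbounded clique-width.

Every graph in~$\cZ_\ell$ is $(2\ell+1)P_1$-free. On the other hand, choosing one cell from each segment joining~$R_i$ and~$C_i$ gives~$\ell P_1$. Hence an $\ell P_1$-free member of~$\cZ_\ell$ misses one of these segments. Use that segment as the break and define heights as in Claim~2. Adjacency across heights depends only on the segments and on which cell is higher, so the $\ell P_1$-free members of~$\cZ_\ell$ lie in a word class. Now take $\ell_1=2$ and $\ell_{j+1}=2\ell_j+1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-rich}]
By Lemmas~\ref{l-dmt}, \ref{l-wall}, \ref{l-half} and~\ref{l-comp}, it remains to find wall patterns in flipped star crossings and flipped clique crossings. We use the layers as colours and keep the same~$F$.

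For star crossings, take vertex joints, $u_i=1\,2\cdots r\,(r+1)\,r\cdots2\,1$ and $v_i=0$. Then~$W(t)$ arises from a simple bipartite graph by subdividing every edge~$r$ times. So it is a coloured induced subgraph of a large star crossing.

For clique crossings, take clique joints, $u_i=1\cdots r\,r\cdots1$ and~$v_i$ empty. Then~$W(t)$ is induced in a clique crossing by the paths of the same cells as before, without the roots.\qed
\end{proof}

\section{Classifying Classes of $(H_1,\ldots,H_p)$-Free Graphs}\label{s-finite}

The limit classes supplied by Theorem~\ref{t-rich} depend on~$\cH$, and there are infinitely many patterns from which they may come. The next lemma shows that finitely many suffice when~$|\cH|$ is bounded.

\begin{lemma}\label{l-uniform}
For all $p\geq0$ and $m\geq2$ there are a finite collection $\mathbf{L}(p,m)$ of limit classes, a tame class $\cW(p,m)$ and a polynomial-time decidable collection $\cQ(p,m)$ of sets of at most~$p$ graphs such that:
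\begin{enumerate}[(i)]
\item every rich set of at most~$p$ graphs belongs to $\cQ(p,m)$;
\item every $\cH\in\cQ(p,m)$ is disjoint from some classes $\cL_1,\ldots,\cL_m\in\mathbf{L}(p,m)$ that satisfy $\cL_i\cap\cL_j\subseteq\cW(p,m)$ for all $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$p$, for all~$m$ simultaneously. For $p=0$ only the empty set is involved. If it is rich, use the classes from the definition of richness. Otherwise let all three objects be empty.

Let $p\geq1$, and write $\mathbf{L}',\cW',\cQ'$ for the objects associated with $(p-1,m+1)$. Apply Lemma~\ref{l-basis} to the rich subsets of~$\cW'$ of size at most~$p$, obtaining rich sets $\cF_1,\ldots,\cF_q$. For each~$\cF_j$, fix~$m$ limit classes and a tame class as in the definition of richness. Add these limit classes to~$\mathbf{L}'$ to form $\mathbf{L}(p,m)$. Let $\cW(p,m)$ be the union of~$\cW'$ and these tame classes. Let $\cQ(p,m)$ consist of the sets~$\cH$ of size at most~$p$ for which
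\begin{enumerate}[(a)]
\item $\cF_j\preceq\cH$ for some~$j$, or
\item $\cH\setminus\{H\}\in\cQ'$ for some $H\in\cH\setminus\cW'$.
\end{enumerate}
Both conditions can be checked in polynomial time.

Let~$\cH$ be rich. If $\cH\subseteq\cW'$, then~(a) holds. Otherwise choose $H\in\cH\setminus\cW'$. The set $\cH\setminus\{H\}$ is rich, so~(b) holds. This proves~(i).

If~(a) holds, the~$m$ classes fixed for~$\cF_j$ are disjoint from~$\cH$. If~(b) holds, then $\cH\setminus\{H\}$ is disjoint from classes $\cL_1,\ldots,\cL_{m+1}\in\mathbf{L}'$ whose pairwise intersections lie in~$\cW'$. Since $H\notin\cW'$, there is at most one index~$i$ with $H\in\cL_i$. At least~$m$ of the classes are therefore disjoint from~$\cH$. This proves~(ii).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-list}]
Use $\mathbf{L}(p,2)$ and the algorithm for $\cQ(p,2)$. If $\cB(\cH)$ is monadically independent, then $\cH\in\cQ(p,2)$ by Theorem~\ref{t-rich} and Lemma~\ref{l-uniform}. Every member of $\cQ(p,2)$ is disjoint from a class in $\mathbf{L}(p,2)$ and is consequently unbounded.\qed
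\end{proof}

\begin{proof}[of Theorem~\ref{t-main}]
Put $\cW=\cW(p-1,2)$. Let $|\cH|\leq p$ and suppose that no proper subset of~$\cH$ is exceptional. We claim that~$\cH$ is bounded if and only if $\cH\cap\cW$ is bounded.

If $\cH\cap\cW$ is bounded, then so is~$\cH$. Conversely, let~$\cH$ be bounded, let~$\cH'$ be an inclusion-minimal bounded subset of~$\cH$, and let $H\in\cH'$. The set $\cH'\setminus\{H\}$ is unbounded and not exceptional, so it is rich by Theorem~\ref{t-rich}. By Lemma~\ref{l-uniform}, it is disjoint from limit classes $\cL_1,\cL_2$ with $\cL_1\cap\cL_2\subseteq\cW$. The bounded set~$\cH'$ meets every limit class. Hence $H\in\cL_1\cap\cL_2$. It follows that $\cH'\subseteq\cW$, which proves the claim.

Now apply Lemma~\ref{l-basis} to the unbounded subsets of~$\cW$ of size at most~$p$. This gives $\cF_1,\ldots,\cF_q$ such that $\cH\cap\cW$ is unbounded if and only if $\cF_j\preceq\cH\cap\cW$ for some~$j$. Membership in~$\cW$ and these~$q$ conditions can be tested in polynomial time.\qed
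\end{proof}

The answer ``bounded'' given by this algorithm is correct even when~$\cH$ has an exceptional proper subset, since it means that $\cH\cap\cW$ is bounded.

\section{Classifying Classes of $(H_1,H_2,H_3)$-Free Graphs}\label{s-three}

To apply Theorem~\ref{t-main} to triples, we show that none of the pairs known to be unbounded is exceptional. We use the following two classifications.

\begin{lemma}[\cite{BBDJPP21,DP16}]\label{l-pairs}
Suppose that the $(H_1,H_2)$-free graphs have unbounded clique-width and that $\{H_1,H_2\}$ is not an open pair. Then, after possibly exchanging the two graphs and complementing both, either $H_1,H_2\notin\cS$, or $J_1\ssi H_1$ and $J_2\ssi H_2$ for a pair $(J_1,J_2)$ in Table~\ref{tab}.
\end{lemma}

The cited classification is stated up to exchanging~$K_3$ and the paw. This exchange does not affect the conditions above. Neither graph is in~$\cS$, both their complements are in~$\cS$, and~$K_3$ is the only induced subgraph of the paw among the graphs in the table and their complements.

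\begin{lemma}[\cite{DP16b}]\label{l-bip}
If the $H$-free bipartite graphs have unbounded clique-width, then $H\notin\cS$ or~$H$ has one of $2P_1+2P_2$, $2P_1+P_4$, $4P_1+P_2$, $3P_2$ and $2P_3$ as an induced subgraph.
\end{lemma}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|l|l|l}
 & $J_1$ & $J_2$ & Construction & $F$\\\hline
1 & $K_{1,3}$ & $K_4$, $C_4$, diamond & clique joints, $u_i=0$ & none\\
2 & $2P_2$ & $C_4$ & vertex joints, $u_i=1$ & $00$\\
3 & $K_3$ & $2P_1+2P_2$, $2P_1+P_4$, & vertex joints, $u_i=1$ & $01$\\
 & & $4P_1+P_2$, $3P_2$ & & \\
4 & diamond & $P_2+P_4$ & vertex joints, $u_i=121$ & $02$\\
5 & diamond & $5P_1$ & vertex joints, $u_i=12,23,31$ & $00,11,22,33$\\
6 & $4P_1$ & gem, $K_5-e$ & vertex joints, $u_i=12,12,21$ & $00,11,22$\\
7 & gem & $P_1+2P_2$ & clique joints, $u_i=1221$ & $11,22$\\\hline
8 & $2P_2$ & $K_4$ & half-graph $1$-crossing & $02$\\
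9 & $K_3$ & $2P_3$ & half-graph $2$-crossing & $03$\\
10 & diamond & $P_6$ & half-graph $3$-crossing & $13$
\end{tabular}
\medskip
\caption{Constructions of $(J_1,J_2)$-free graphs. Rows 1--7 are wall patterns, with $v_i=0$ for vertex joints and~$v_i$ empty for clique joints. Rows 5 and 6 list $u_1,u_2,u_3$ in order.}\label{tab}
\end{table}

The constructions in Table~\ref{tab} are versions of known ones; see~\cite{BBDJPP21,BELL06,DP16b,DP16} and the references there. We check them because we need them in precisely this form.

\begin{lemma}\label{l-table}
In every row of Table~\ref{tab}, the flipped graphs are $(J_1,J_2)$-free.
\end{lemma}

\begin{proof}
\emph{Row 1.} The graph is subcubic and every vertex of degree~$3$ is in a triangle. The triangles are disjoint and all other cycles have length greater than~$4$.

\smallskip
\noindent
\emph{Row 2.} The graph is split.

\smallskip
\noindent
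\emph{Row 3.} The graph is the bipartite complement of a subcubic bipartite graph of girth greater than~$6$. It suffices to show that, for every bipartition of~$J_2$, its bipartite complement has a cycle of length at most~$6$ or a vertex of degree~$4$. For~$3P_2$ it is~$C_6$.

For $2P_1+2P_2$ and $2P_1+P_4$, suppose first that the isolated vertices are on the same side. Then they form a~$C_4$ with the two vertices of the other side. Otherwise they form a~$C_4$ with two further non-adjacent vertices from opposite sides.

For $4P_1+P_2$, we get a~$C_4$ if each side has two isolated vertices. Otherwise one side has at least three, and some vertex on the other side has degree~$4$ in the bipartite complement.

\smallskip
\noindent
\emph{Row 4.} The colour classes are independent and all edges between colours~$0$ and~$2$ are present. Each vertex of colour~$1$ has one neighbour of each other colour, and no two have the same two neighbours. So every edge is in at most one triangle. The vertices with no neighbour on an edge between colours~$0$ and~$2$ form an independent set. For any other edge, they avoid colour~$0$ or colour~$2$ and so induce a star forest. Hence there is no $P_2+P_4$.

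\smallskip
\noindent
\emph{Row 5.} The four colour classes are cliques, so there is no~$5P_1$. Every vertex has at most one neighbour of each other colour, and~$W(t)$ is triangle-free. Thus every triangle is monochromatic, which rules out a diamond.

\smallskip
\noindent
\emph{Row 6.} The three colour classes are cliques, so there is no~$4P_1$. A triangle that is not monochromatic consists of a joint and its two equally coloured neighbours in~$W(t)$. Its two edges at the joint lie in no other triangle. Every edge of $K_5-e$ lies in two triangles, so a copy of $K_5-e$ would be monochromatic, which is impossible. The middle triangle of a gem would be monochromatic for the same reason. The other two vertices of the gem would then be joints with a common neighbour in~$W(t)$, which is also impossible.

\smallskip
\noindent
\emph{Row 7.} Each colour class induces a complete multipartite graph. The edges between the two classes form a perfect matching with at most one edge between any two parts. The neighbourhood of a vertex is a complete multipartite graph plus an isolated vertex, so there is no gem.

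Suppose that there is an induced $P_1+2P_2$. An edge inside a colour class dominates that class. If one of the two edges were of this type, the other three vertices would induce $P_1+P_2$ in a complete multipartite graph. So both are matching edges. They then join the same two parts, a contradiction.

\smallskip
\noindent
\emph{Rows 8 and 9.} The graphs are $3$-colourable and bipartite, respectively. Every edge in Row~8 and every~$P_3$ in Row~9 contains a root. The two root layers are completely joined, so the roots of an induced~$2P_2$ or~$2P_3$ would all lie in one layer. Each of its two components would then contain an edge between that layer and the neighbouring path layer. This contradicts the nesting of neighbourhoods between these layers.

\smallskip
\noindent
\emph{Row 10.} Up to reversing the indices, these are the graphs shown to be $(\text{diamond},P_6)$-free in the proof of~\cite[Theorem~4]{DP16}.\qed
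\end{proof}

\begin{proof}[of Theorem~\ref{t-three}]
Let the \emph{plain pattern} be the wall pattern of Row~2 with~$F$ replaced by~$\emptyset$. Its graphs~$W(t)$ are bipartite, and their induced subgraphs on at most~$t$ vertices belong to~$\cS$. So it is admitted whenever finitely many graphs outside~$\cS$ are forbidden.

For~(i), let~$\cB$ be the class of all graphs. Complementation preserves monadic independence. It also preserves admitting a wall pattern, since we can replace~$F$ by the set of pairs not in~$F$. By Lemmas~\ref{l-dmt}, \ref{l-pairs} and~\ref{l-table}, a set of one or two graphs can be exceptional only if it is an unbounded open pair. The empty set is not exceptional. Theorem~\ref{t-main} with $p=3$ now gives~(i) and the final assertion.

For~(ii), let~$\cB$ be the class of bipartite graphs. The plain pattern and Rows~3 and~9 give bipartite graphs. By Lemma~\ref{l-bip}, no set of at most one graph is exceptional. Apply Theorem~\ref{t-main} with $p=2$.

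For~(iii), let~$\cB$ be the given class. The empty set is not exceptional, so Theorem~\ref{t-main} applies with $p=1$.\qed
\end{proof}

\section{Conclusions}\label{s-con}

For every fixed number of forbidden induced subgraphs, exceptional proper subsets are the only obstacle to a classification by a tame class and a finite list. This obstacle does occur. Split permutation graphs are defined by a finite set~$\cH_0$ and form a minimal hereditary class of unbounded clique-width~\cite{ABLS21}. They also contain an infinite antichain~\cite{KLM14}. For any tame class~$\cW$ we can therefore choose a split permutation graph $H\notin\cW$. The sets~$\cH_0$ and $\cH_0\cup\{H\}$ have the same intersection with~$\cW$, but only the second is bounded. So Theorem~\ref{t-main} fails without its hypothesis when $p>|\cH_0|$.

\begin{oproblem}
What is the smallest size of an exceptional set when~$\cB$ is the class of all graphs?
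\end{oproblem}

If the answer is~$e$, then Theorem~\ref{t-main} applies to all sets of at most~$e$ graphs. Section~\ref{s-three} shows that $e\geq3$ unless an open pair is exceptional. It also remains to determine the finite lists in Theorem~\ref{t-three} explicitly.

\begin{thebibliography}{99}
\bibitem{Al03} V.~E. Alekseev. On easy and hard hereditary classes of graphs with respect to the independent set problem. \emph{Discrete Applied Mathematics} 132, 2003.

\bibitem{ABLS21} A.~Atminas, R.~Brignall, V.~Lozin and J.~Stacho. Minimal classes of graphs of unbounded clique-width defined by finitely many forbidden induced subgraphs. \emph{Discrete Applied Mathematics} 295, 2021. arXiv:1503.01628.

\bibitem{BDJLPZ20} A.~Blanch\'e, K.~K. Dabrowski, M.~Johnson, V.~V. Lozin, D.~Paulusma and V.~Zamaraev. Clique-width for graph classes closed under complementation. \emph{SIAM Journal on Discrete Mathematics} 34, 2020. arXiv:1705.07681.

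\bibitem{BBDJPP21} M.~Bonamy, N.~Bousquet, K.~K. Dabrowski, M.~Johnson, D.~Paulusma and T.~Pierron. Graph isomorphism for $(H_1,H_2)$-free graphs: an almost complete dichotomy. \emph{Algorithmica} 83, 2021. arXiv:1811.12252, Theorem~9 and Open Problem~1.

\bibitem{BELL06} A.~Brandst\"adt, J.~Engelfriet, H.-O. Le and V.~V. Lozin. Clique-width for 4-vertex forbidden subgraphs. \emph{Theory of Computing Systems} 39, 2006.

\bibitem{CL00} G.~L. Cherlin and B.~J. Latka. Minimal antichains in well-founded quasi-orders with an application to tournaments. \emph{Journal of Combinatorial Theory, Series B} 80, 2000.

\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{CMR00} B.~Courcelle, J.~A. Makowsky and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory of Computing Systems} 33, 2000.

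\bibitem{DJP19} K.~K. Dabrowski, M.~Johnson and D.~Paulusma. Clique-width for hereditary graph classes. In \emph{Surveys in Combinatorics 2019}. arXiv:1901.00335.

\bibitem{DP16b} K.~K. Dabrowski and D.~Paulusma. Classifying the clique-width of $H$-free bipartite graphs. \emph{Discrete Applied Mathematics} 200, 2016. arXiv:1402.7060.

\bibitem{DP16} K.~K. Dabrowski and D.~Paulusma. Clique-width of graph classes defined by two forbidden induced subgraphs. \emph{The Computer Journal} 59, 2016. arXiv:1405.7092.

\bibitem{DMT24} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. In \emph{Proc.\ STOC 2024}. arXiv:2403.15201.

\bibitem{GW00} F.~Gurski and E.~Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. In \emph{Proc.\ WG 2000}.

\bibitem{Hi52} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proceedings of the London Mathematical Society} (3) 2, 1952.

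\bibitem{KLM09} M.~Kami\'nski, V.~V. Lozin and M.~Milani\v{c}. Recent developments on graphs of bounded clique-width. \emph{Discrete Applied Mathematics} 157, 2009.

\bibitem{KR03} D.~Kobler and U.~Rotics. Edge dominating set and colorings on graphs with fixed clique-width. \emph{Discrete Applied Mathematics} 126, 2003.

\bibitem{KLM14} N.~Korpelainen, V.~V. Lozin and C.~Mayhill. Split permutation graphs. \emph{Graphs and Combinatorics} 30, 2014.

\bibitem{LR22} V.~Lozin and I.~Razgon. Tree-width dichotomy. \emph{European Journal of Combinatorics} 103, 2022.

\bibitem{MV03} M.~M. Murphy and V.~Vatter. Profile classes and partial well-order for permutations. \emph{Electronic Journal of Combinatorics} 9(2), 2003.

\bibitem{OS06} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{Journal of Combinatorial Theory, Series B} 96, 2006.

\bibitem{Pe02} M.~Petkov\v{s}ek. Letter graphs and well-quasi-order by induced subgraphs. \emph{Discrete Mathematics} 244, 2002.
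\end{thebibliography}
\end{document}
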